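# Exact bounds on the metallic phase in a chain of strongly interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled chain of spinless fermions or hard-core bosons with hopping $J$ and repulsions $V_1$ and $V_2$ at zero temperature. From an empirical rule and numerical data, Tsiper and Efros proposed that it is an insulator for $V_1-2V_2>2J$, a metal on the line $V_1-2V_2\approx1.2J$, and a "weak" metal near that line. We prove inequalities that hold on finite rings for arbitrarily large $V_1\ge2V_2\ge0$. The flux sensitivity obeys an explicit exponential bound for $V_1-2V_2>4J$. The empirical boundary $V_1-2V_2=2J$ is the threshold of an exact ordering of energy levels. A weak metal is impossible wherever the period-two crystal has a positive domain-wall energy. We do not prove that the line itself is metallic.

---

Exact information about interacting particles in one dimension comes mostly from soluble models and from expansions in a small parameter. Neither is available when two strong interactions nearly cancel. We show that correlation inequalities still give exact results in this situation.

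The system is a ring of $L=2N\ge6$ sites with

$$H=-J\sum_j(a_j^\dagger a_{j+1}+{\rm h.c.})+\sum_j\left(V_1\tilde n_j\tilde n_{j+1}+V_2\tilde n_j\tilde n_{j+2}\right),\tag{1}$$

where $\tilde n_j=n_j-1/2$ and $J>0$. We use hard-core bosons. Let $E_p$ and $E_a$ be the ground-state energies of $N$ particles with periodic and antiperiodic boundary conditions. The flux sensitivity is $\delta E=E_a-E_p\ge0$. Fermions have the same two energies, interchanged when $N$ is even.

We assume throughout that $V_1\ge2V_2\ge0$. At $J=0$ the crystal $\bullet\circ\bullet\circ$ is then a ground state, and shifting one particle costs

$$E_d=V_1-2V_2 .$$

Tsiper and Efros [1] located the insulator-metal transition by the rule $J_c=E_d/2$. In the limit $V_1,V_2\to\infty$ they found numerically a normal metal at $E_d\approx1.2J$. They suggested that next to it there is a weak metal, with $\delta E\sim L^{-\alpha}$ and $\alpha>1$.

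Later density-matrix calculations [2,3] mapped out a Luttinger liquid and a bond-ordered insulator between this crystal and the crystal $\bullet\bullet\circ\circ$. They indicate that the extended liquid phase ends at finite coupling, estimated in Ref. [2] as $(V_1,V_2)\approx(8.2,3.6)J$. Rigorous results are scarcer. At $V_2=0$ the crystal is known to exist for all $V_1>2J$ [4]. For strong $V_2$ we know only of general expansions [5], which require $J/E_d$ to lie below an unspecified small constant.

To detect the crystal we use a third boundary condition, $a_{j+L}=a_j^\dagger$, so that $\tilde n_{j+L}=-\tilde n_j$. It conserves only the parity of the particle number. Let $E_c$ be the lowest energy with the parity of $N$, and put

$$\epsilon=E_c-E_p .$$

This condition forces one domain wall into the crystal, so $\epsilon$ is the wall energy. By the crystalline phase we mean the couplings for which $\epsilon$ stays bounded away from zero as $L\to\infty$.

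We prove three statements.

**(A)** If $E_d>4J$, then

$$\delta E\le\frac{E_d}{\sqrt N}\left(\frac{4J}{E_d}\right)^{N},\qquad \epsilon\ge\frac{E_d}{2}-2J .\tag{2}$$

**(B)** The two energy differences are ordered:

$$\delta E\le\epsilon\quad{\rm if}\quad V_1-2V_2\ge2J,\qquad\quad \delta E\ge\epsilon\quad{\rm if}\quad V_1+2V_2\le2J .\tag{3}$$

**(C)** Whenever $\epsilon>0$,

$$\delta E\le64\,\frac{J^2}{\eta}\,\ln L\;\exp\left(-\frac{\eta L}{800J}\right),\qquad\eta=\min(\epsilon,J).\tag{4}$$

The constants do not depend on $V_2$. The statements therefore survive the limit $V_1,V_2\to\infty$ at fixed $E_d$ and $L$ that was studied in Ref. [1].

The idea is to write the chain as two interlaced Ising systems and to compare their random-cluster graphs. For the six-vertex model this representation is known [6,7]. The nesting of the two graphs used below is the "super-duality" of Glazman and Lammers [8], and Ryan [9] has used their method in continuous time for the chain with $V_2=0$. Bounding an interface model by an Ising model goes back to van Beijeren [10]. Our starting observation is that each Ising system stays ferromagnetic for every $V_2\ge0$ once the history of the other is fixed.

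Place a spin $z_j=\pm1$ on the bond $(j,j+1)$, with $z_{j+L}=z_j$, and set $2\tilde n_j=(-1)^jz_{j-1}z_j$. Every configuration whose particle number has the parity of $N$ is obtained twice. The variable $b_j=(1-z_{j-1}z_{j+1})/2$ equals 1 when $n_j=n_{j+1}$, and we then say that there is a wall at $j$. A hop across bond $j$ requires $b_j=0$ and reverses $z_j$. Dropping the constant $L(V_2-V_1)/4$ from all energies, we obtain

$${\cal H}=\sum_j\left[-J(1-b_j)X_j+Ub_j+V_2b_jb_{j+1}\right],\qquad U=E_d/2,\tag{5}$$

where $X_j$ reverses $z_j$.

Let $F$ reverse all spins. If $F$ is used to fix $z_L=1$, the hop across bond $L$ acquires the eigenvalue of $F$ as a factor. Thus $F=+1$ and $F=-1$ describe the periodic and antiperiodic rings. The third boundary condition is the $F=+1$ part of an operator ${\cal H}_c$, which differs from (5) only by the substitution $z_{L-1}z_1\to-z_{L-1}z_1$ in $b_L$.

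All off-diagonal elements of ${\cal H}$ and ${\cal H}_c$ are nonpositive. Hopping connects all configurations of $N$ particles. In ${\cal H}_c$, hopping and pair creation connect all configurations of a given parity. By the Perron-Frobenius theorem the states with energies $E_p$ and $E_c$ are unique and positive on these sets, and $E_c$ is the bottom of the whole spectrum of ${\cal H}_c$.

Let $\langle1|$ be the sum of all basis states and $|\Omega\rangle$ any nonempty sum of basis states. As $T\to\infty$ at fixed $L$,

$$Z_c\equiv\langle1|e^{-T{\cal H}_c}|\Omega\rangle\asymp e^{-TE_c},\tag{6}$$

where $\asymp$ means that the ratio stays between positive constants. If $|\Omega\rangle$ has $N$ particles, then also

$$Z\equiv\langle1|e^{-T{\cal H}}|\Omega\rangle\asymp e^{-TE_p},\qquad\langle1|z_je^{-T{\cal H}}|\Omega\rangle=O(e^{-TE_a}),\tag{7}$$

because $\langle1|z_j$ is odd under $F$.

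Now expand $Z$ in histories $z_j(t)$, drawn on $L$ vertical lines around a cylinder $0\le t\le T$. A history has a factor $J\,dt$ for each flip and a factor $\exp(-\int D\,dt)$, where $D$ is the diagonal part of (5). Define

$$u_j=U+V_2(b_{j-1}+b_{j+1}),\qquad \tfrac12(V_1-2V_2)\le u_j\le\tfrac12(V_1+2V_2).\tag{8}$$

Then $D=\sum_{j\ \rm even}u_jb_j+U\sum_{k\ \rm odd}b_k$. In this expression the $u_j$ and the $b_k$ depend only on the even spins.

We decorate each history with cuts and bridges. A *cut* at $(j,t)$ interrupts line $j$. A *bridge* at $(j,t)$ joins lines $j-1$ and $j+1$. Each flip of $z_j$ is marked as both. While $b_j=0$, we add further cuts on line $j$ at Poisson rate $J$ and further bridges across it at rate $u_j$, independently for different $j$.

The odd lines, with their cuts and the bridges joining them, form a graph $G_o$. The even lines form a graph $G_e$ in the same way. The two Poisson processes at a given $j$ belong to different graphs, so they need not be independent of each other. We take the one with the smaller rate to be a subset of the other.

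Fix the history of the even spins. For even $j$, the factor $\exp(-\int u_jb_j\,dt)$ combines with the Poisson factor $\exp[-\int u_j(1-b_j)\,dt]$ into a number that does not depend on the odd spins. Each cut of an odd line carries $J\,dt$, whether or not the spin flips there. The odd spins therefore enter the weight only through the requirement that they be constant on each cluster of $G_o$. This has two consequences.

1. Given $G_o$, every cluster not attached to a fixed boundary spin takes either sign with probability $1/2$, independently of the others.
2. The law of $G_o$ is a random-cluster measure. It has Poisson cuts at rates $J(1-b_k)\le J$, Poisson bridges at rates $u_j\ge U$, prescribed bridges at the even flips, and a weight 2 for each free cluster.

The same is true with odd and even interchanged.

We also need the planar dual $G_o^*$. It consists of the even lines, interrupted at the bridges of $G_o$ and joined through the cuts of $G_o$. We say that a graph *crosses* a cylinder if it connects its two ends. By planar duality, each of $G_o$ and $G_o^*$ crosses exactly when the other has no circuit around the cylinder.

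Suppose that the initial odd spins are summed freely. The expansion of $Z_c$ has the same weights as that of $Z$, but a bridge across line $L$ must now join opposite spins. This is impossible if $G_o$ has a circuit around the cylinder. Otherwise each cluster still has two allowed states. Hence

$$Z_c/Z=P(G_o\ \text{has no such circuit})=P(G_o^*\ \text{crosses}).\tag{9}$$

To prove **(A)**, we compare $G_o$ with the graph of the Ising ring of $N$ spins,

$$H_I=\sum_{l=1}^N\left[-J\sigma^x_l+\tfrac12U(1-\sigma^z_l\sigma^z_{l+1})\right],$$

which has cut rate $J$ and bridge rate $U$. We use the standard monotonicity of random-cluster measures [11]. Adding bridges, raising bridge rates or lowering cut rates cannot decrease the probability of an event that is preserved by adding connections. Such an event is therefore at least as likely in $G_o$ as in the Ising graph, for every history of the even spins.

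Start with all spins equal to $+1$. For odd $k$, the average $\langle z_k(T)\rangle$ is the probability that $(k,T)$ is connected to $t=0$, so it is at least its Ising value. By (7) it is $O(e^{-T\delta E})$.

The Ising value is $\asymp e^{-T\delta_I}$, where $\delta_I$ is the splitting between the lowest states with $\prod\sigma^x_l=\pm1$. To see that the overlaps do not vanish, pass to the $\sigma^x$ basis. There $H_I$ has nonpositive off-diagonal elements and is irreducible in each of the two sectors, and all the boundary vectors have nonnegative components. Thus

$$\delta E\le\delta_I .\tag{10}$$

Put $g=2J/U=4J/E_d<1$. The two Ising energies are [12]

$$\frac U2\sum_q\left(1-|1-ge^{iq}|\right),$$

where $q$ runs over the $N$ odd multiples of $\pi/N$ for the even state and over the $N$ even multiples for the odd state. In terms of the Fourier coefficients $c_n$ of $|1-ge^{iq}|$ this gives

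$$\delta_I=-2NU\,(c_N+c_{3N}+c_{5N}+\dots).$$

Write $\sqrt{1-x}=1-\sum_{n\ge1}\kappa_nx^n$, where $0<\kappa_n\le\pi^{-1/2}n^{-3/2}$. Multiplying the series for $x=ge^{iq}$ and $x=ge^{-iq}$ shows that $c_n\ge-\kappa_ng^n$. Since $1+3^{-3/2}+5^{-3/2}+\dots<1.7<\sqrt\pi$, the first inequality in (2) follows.

For the second inequality, fix the initial even spins to $+1$ and leave the odd ones free. Each odd bond then holds one particle, so the total is $N$. Monotonicity bounds (9) by the corresponding ratio for the Ising ring. Hence $\epsilon$ is at least the energy needed to reverse the sign of one Ising coupling. This energy is $\delta_I+U(1-g)\ge U-2J$ [12], which proves (A).

We turn to **(B)**. If $V_1-2V_2\ge2J$, then $u_j\ge J$ by (8), so every cut is also a bridge. Comparing the definitions of the graphs, we find $G_o^*\subset G_e$. With the initial state just used, Eq. (9) gives

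$$Z_c\le Z\,P(G_e\ \text{crosses})\le Z\sum_{j\ \rm even}\langle z_j(T)\rangle=O(e^{-TE_a}).$$

By (6), $E_c\ge E_a$.

If instead $V_1+2V_2\le2J$, every bridge is also a cut, and $G_e\subset G_o^*$. Let $\phi$ be a real normalized eigenvector with $N$ particles, $F=-1$ and energy $E_a$. Reversing the spins of one sublattice commutes with ${\cal H}$ and preserves half filling, and so does the shift $z_j\to z_{j+1}$. We may therefore take $\phi$ to be odd under reversal of the even spins.

Now leave all spins free at both ends. If $G_e$ does not cross, reversing all its clusters that touch $t=0$ changes the sign of $\phi(z(0))$ and leaves $z(T)$ and the weight unchanged. These histories cancel in pairs. Since $|\phi|\le1$,

$$e^{-TE_a}=Z\,\big\langle\phi(z(0))\,\phi(z(T))\big\rangle\le Z\,P(G_e\ \text{crosses})\le Z_c .$$

By (6), $E_a\ge E_c$, which completes (B).

The proof of **(C)** has two steps. We first bound $\delta E$ by a correlation function of walls, and then show that this function is small.

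On states invariant under both sublattice reversals, Eq. (5) becomes

$$H_w=\sum_j\left[-J\mu_{j-1}(1-b_j)\mu_{j+1}+Ub_j+V_2b_jb_{j+1}\right],\tag{11}$$

where $\mu_j$ changes $b_j$ into $1-b_j$. We regard $H_w$ as acting on all $2^L$ wall configurations. The periodic ground state $\psi$ has an even number of walls on each sublattice. For even $j$, the operator $\mu_j$ takes it to the sector in which $H_w$ represents ${\cal H}_c$.

Choose even $x$ and $y$ with $y-x=d=2\lfloor N/2\rfloor$. Then

$$f(s)\equiv\langle\psi|\mu_xe^{-|s|(H_w-E_p)}\mu_y|\psi\rangle=\int e^{-\omega|s|}d\rho(\omega),$$

where $\rho$ is a real measure on $\omega\ge\epsilon$ with total variation at most 1. Put $\chi=\int_0^\infty f(s)\,ds=\int d\rho/\omega$.

Consider a cylinder $-T'\le t\le T'$ with no walls at either end. In $G_o$ this condition simply joins the odd lines at each end. The end states have $N$ particles, so averages tend to those in $\psi$ as $T'\to\infty$. The following estimates are understood in this limit.

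Suppose that a path in $G_o^*$ joins $(x,s)$ to $(y,s')$. Keeping the even spins and $G_o$ fixed, change $b_j$ into $1-b_j$ along one such path. The path avoids bridges and changes line only at cuts, so the result is an allowed history with $\mu_x$ and $\mu_y$ inserted. The map is one-to-one and preserves weights. Therefore

$$P\big[(x,s)\ \text{is joined to}\ (y,s')\ \text{in}\ G_o^*\big]\le f(s-s').\tag{12}$$

Next consider the slab $0\le t\le T$. The probability that $G_o$ crosses it is at most

$$\sum_{k,l\ \rm odd}\langle z_k(0)z_l(T)\rangle\le N^2e^{-T\delta E},$$

because $z_k\psi$ is an antiperiodic state of $N$ particles.

If $G_o$ does not cross, the slab contains a circuit of $G_o^*$. A piece of this circuit runs from a cut of line $x-1$ to a cut of line $y+1$ and stays strictly between these lines. Removing the two cuts does not affect this piece. Inserting a cut multiplies the random-cluster weight by at most $2J\,dt$. By (12), the expected number of such pairs of cuts is at most $4J^2\int_0^T\!\int_0^Tf(s-s')\,ds\,ds'\le8J^2T\chi$. Hence

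$$1-N^2e^{-T\delta E}\le8J^2T\chi .$$

We may assume $\delta E>0$ and take $T=2\ln L/\delta E$. The left side is then $3/4$, and

$$\delta E\le\tfrac{64}{3}J^2\chi\ln L .\tag{13}$$

To estimate $\chi$ we follow the method of Refs. [13]. Pass to the interaction picture with respect to the diagonal part of (11). The $j$th hopping term keeps its norm $J$ and acts only on $[j-2,j+2]$, while $\mu_x$ acts only on $[x-1,x+1]$. This is true for any $U$ and $V_2$.

The Lieb-Robinson series [13] bounds $\|[\mu_x(t),\mu_y]\|$ by $2\sum_nM_n(2Jt)^n/n!$ for real times $t\ge0$. Here $M_n$ counts the sequences of $n$ hopping terms with successively overlapping supports that lead from one operator to the other. We have $M_n\le9^n$. Also $M_n=0$ unless $4n+1\ge d$, which requires $n\ge n_0\equiv(L-4)/8$.

The ground-state average of the commutator is $-2iC(t)$, where $C(t)=\int\sin\omega t\,d\rho$. Using $\sum_{n\ge n_0}w^n/n!\le e^{ew-n_0}$ and $18e<49$, we find

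$$|C(t)|\le\min\left(1,\,e^{49Jt-n_0}\right).$$

For any $a>0$, integration by parts gives $\int_0^\infty\sin\omega t\;{\rm erfc}(\sqrt a\,t)\,dt=(1-e^{-\omega^2/4a})/\omega$. Hence

$$\chi=\int_0^\infty C(t)\,{\rm erfc}(\sqrt a\,t)\,dt+\int\frac{e^{-\omega^2/4a}}{\omega}\,d\rho .$$

Take $t_0=n_0/(50J)$ and $a=\eta/(2t_0)$. Split the first integral at $t_0$ and use ${\rm erfc}\,w\le e^{-w^2}$. The result is

$$\chi\le\frac{e^{-Jt_0}}{49J}+\frac2\eta\,e^{-\eta t_0/2}\le\frac3\eta\exp\left(-\frac{\eta L}{800J}\right).$$

Together with (13), this proves (C).

We can now compare these statements with the phase diagram of Ref. [1]. By (A), the chain is an insulator for $J<E_d/4$, and $\delta E$ decays at least as fast as $e^{-L/\xi}$ with $1/\xi=\frac12\ln(E_d/4J)$. Any metallic line $E_d=\gamma J$ must have $\gamma\le4$, however strong the interactions are.

In the other direction, the trial state $\exp(i\pi\sum_jjn_j/L)\,\psi$ gives $\delta E\le\pi^2J/(2L)$. The second part of (B) then shows that the wall energy vanishes as $L\to\infty$ when $V_1+2V_2\le2J$. Any melting point $J_c$ of the crystal thus obeys

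$$\tfrac14(V_1-2V_2)\le J_c\le\tfrac12(V_1+2V_2).\tag{14}$$

This is a rigorous counterpart of the rule $J_c=E_d/2$. The upper bound is exact at $V_2=0$.

The first part of (B) contains the coefficient $1/2$ itself. Its physical interpretation, unlike the proofs above, relies on the usual low-energy theory. In a Luttinger liquid with velocity $v$ and exponent $K$, one has $\delta E\simeq\pi vK/(2L)$ and $\epsilon\simeq\pi v/(4L)$ [14]. Thus (B) gives $K\le1/2$ for $E_d\ge2J$. Umklapp scattering is relevant for $K<1/2$, so an extended liquid phase cannot pass the empirical line at any $V_2$. This agrees with the transition found at $E_d\approx1.68J$ for $V_1=4J$ in Ref. [3].

Statement (C) concerns the weak metal. If $\delta E$ decreases only as a power of $L$, Eq. (4) forces $\epsilon=O(J\ln L/L)$. No part of the crystalline phase is therefore a weak metal, however close it lies to the melting line. Exponential insensitivity to flux was known for systems with a unique gapped ground state [15]. Here neither uniqueness in the infinite system nor a gap to neutral excitations is assumed.

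In summary, we have proved explicit limits on the metallic region at arbitrarily strong coupling and have excluded the weak metal throughout the period-two crystal. These results fall short of a complete phase diagram. They do not prove that the line $E_d\approx1.2J$ is metallic, they do not exclude a weak metal on its bond-ordered side, and they do not apply for $V_1<2V_2$.
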